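# The Absence of a Laminar Phase in Driven Line Liquids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Hwa's Langevin equation for a three-dimensional liquid of flux lines driven by an electric current. Below a critical drive this liquid has been expected to be laminar, with equilibrium fluctuations. We prove that the full nonlinear equation has no such phase. At every nonzero drive, the peak of the tilt structure factor grows from equilibrium at least as $t^{3/4-\epsilon}$, and no steady state with finite moments has a structure factor of order $k^{-\gamma}$ with $\gamma<1$. We also bound the growth exponent and the spreading of the response at every drive.

---

A melted flux lattice is a liquid of lines [1], and a transport current drives it out of equilibrium. Hwa [2] derived a nonlinear Langevin equation for this system and truncated it to a scalar equation of Kardar-Parisi-Zhang (KPZ) type [3]. A one-loop calculation then suggested a transition at a finite current, from a laminar phase with equilibrium fluctuations to a turbulent phase with a singular structure factor. Later renormalization-group work has treated such scalar anisotropic equations [4,5], and the rigorous weak-coupling results of Ref. [6] concern the isotropic KPZ equation. In this paper we return to the untruncated equation in the physical dimension. We show, without any expansion in the drive, that its structure factor is singular at *every* nonzero current.

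We begin with the liquid at rest. The lines are described by a divergence-free field $\mathbf B$ of mean $B_0\hat{\mathbf z}$, with $B_0>0$. The thermal noise is Gaussian, with
$$\langle\eta_i(\mathbf r,t)\eta_j(0,0)\rangle=2D\delta_{ij}\delta(t)\int_k\chi(k)e^{i\mathbf k\cdot\mathbf r},\qquad \int_k=\int\frac{d^3k}{(2\pi)^3}.$$
The cutoff $\chi$ is smooth, radial, positive and rapidly decreasing. The equilibrium fluctuation of $\mathbf B$ is the stationary Gaussian field
$$\mathbf b(t)=\int_{-\infty}^t e^{\nu(t-t')\nabla^2}\,\nabla\times\boldsymbol\eta(t')\,dt',\qquad 
\langle b_i(\mathbf r,t)b_j(0,0)\rangle=\int_kS_0P_{ij}\,e^{i\mathbf k\cdot\mathbf r-\nu k^2|t|},\tag{1}$$
where $S_0=D\chi/\nu$ and $P_{ij}=\delta_{ij}-k_ik_j/k^2$. Its structure factor is bounded.

A current $J\hat{\mathbf y}$ induces an electric field $F(\mathbf B)\hat{\mathbf y}$, with $F=J\rho(|\mathbf B|)$ and $\rho$ the resistivity. The equation of motion on $\mathbb R^3$ becomes
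$$\partial_t\mathbf B=\nu\nabla^2\mathbf B-\nabla\times[F(\mathbf B)\hat{\mathbf y}]+\nabla\times\boldsymbol\eta .\tag{2}$$
We drop a constant so that $F(0)=0$. We assume that $F$ is smooth and that its Hessian has eigenvalues in an interval $[\lambda_-,\lambda_+]$ with $\lambda_->0$. No parameter is assumed small.

This class contains the vector equation of Ref. [2]. There the Taylor coefficients of $F$ are taken to be $\lambda_\times=\lambda_z=\lambda>0$, and the drift speed is $v=\lambda B_0$. Completing the square gives exactly $F=\lambda|\mathbf B|^2/2$, with $\lambda\propto J$.

It is instructive to look first at the linear limit, where we may also keep the cross term $\tilde\rho\,(\hat{\mathbf B}\cdot\mathbf J)\hat{\mathbf B}$ of the general constitutive law in Ref. [2]. The density $B_z$ is carried along $x$ with speed $v=J\rho'(B_0)$. The tilt $B_y$ is carried with speed $w=-J\tilde\rho(B_0)/B_0$, which vanishes in Eq. (2). In the frame moving with $w$, and with $\bar v=v-w$, we have
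$$\partial_tB_z=\nu\nabla^2B_z-\bar v\,\partial_xB_z+(\nabla\times\boldsymbol\eta)_z,\qquad 
\partial_tB_x=\nu\nabla^2B_x+\bar v\,\partial_zB_z+(\nabla\times\boldsymbol\eta)_x .$$
The stationary second moments are $S_{zz}=S_0P_{zz}$, $\;S_{xz}=S_0(2\nu k^2P_{xz}+i\bar vk_zP_{zz})/(2\nu k^2-i\bar vk_x)$, and
$$S_{xx}=S_0\left[P_{xx}+\frac{2\bar v^2k_y^2k_z^2}{k^2\,(4\nu^2k^4+\bar v^2k_x^2)}\right].\tag{3}$$
This diverges as $k^{-2}$ on the plane $k_x=0$. In Ref. [2] the drift is removed by a boost, but one boost cannot remove two different speeds. Amplification of noise by coalescing modes is familiar in other settings [7].

Equation (3) does not settle the matter. At scale $L$ it gives $B_x\sim1/L$, so the nonlinearity is marginal by power counting. It could renormalize the drift to zero, or it could spread disturbances fast enough to erase the singularity. We shall exclude both possibilities.

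To state the results, let $S_{ij}(\mathbf k,t)$ be the density of the absolutely continuous part of the spatial spectral measure of $\mathbf B(t)$. Inequalities for it hold for almost every $\mathbf k$. For $\delta>0$ we shall use the window
$$|k_x|\le T^{-1-\delta},\qquad |k_y|\le T^{-1/2-\delta},\qquad |k_z|\le T^{-\delta}\min\{|k_y|,(T\sigma)^{-1/2}\}.\tag{4}$$
A *steady state* is a pair $(\mathbf B,\boldsymbol\eta)$ that solves Eq. (2) for all times, is stationary in space and time, and has mean field $B_0\hat{\mathbf z}$. We require the future noise to be independent of the past. We also require the supremum of $|\mathbf B|+|\nabla\mathbf B|$ over a unit space-time cube to have all moments.

**(I)** *Start from equilibrium and switch on the drive at time $0$. For all $\delta,\epsilon>0$ and all large $T$,*
$$S_{xx}(\mathbf k,T)\ge k_z^2\,T^{2-\epsilon}\tag{5}$$
*in the window (4) with $\sigma=T^{1/4}$. In particular, for every $\epsilon>0$ the peak of $S_{xx}$ eventually exceeds $T^{3/4-\epsilon}$.*

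**(II)** *There is no steady state whose spectral measure has, on $|\mathbf k|\le1$, a density with trace at most $C|\mathbf k|^{-\gamma}$, where $\gamma<1$.*

**(III)** *In the setting of (I), the displacement of the lines caused by the drive has variance $O(T^{1/2+\epsilon})$. The mean response of this displacement to an initial displacement has root-mean-square width $O(T^{5/8+\epsilon})$ along $z$, and exactly $(2\nu T)^{1/2}$ along $y$.*

Our method is to represent the nonlinear response by an optimally controlled path. We bound the wandering of that path from above and then bound the fluctuations from below. This strategy comes from first-passage percolation and related models [8]. Two features of Eq. (2) make it work here: the path cannot be steered along the current, and the equation is invariant under rotations about the current.

Write $\nabla^\perp=(\partial_z,0,-\partial_x)$, and use $\dagger$ for the $xz$-plane. Equation (2) is solved by $\mathbf B=B_0\hat{\mathbf z}+\mathbf b+\nabla^\perp\psi$, where
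$$\partial_t\psi=\nu\nabla^2\psi+F(B_0\hat{\mathbf z}+\mathbf b+\nabla^\perp\psi),\qquad\psi(0)=g .\tag{6}$$
For the equilibrium start, $g=0$ and $\psi$ is the displacement in (III). In a steady state $g$ will be random, with $\nabla_\dagger g$ homogeneous and with all moments of its local suprema finite.

Let $F^*$ be the Legendre transform of $F$. Then $F^*(0)=0$, $F^*(\mathbf a)\ge|\mathbf a|^2/2\lambda_+$, and the Hessian of $F^*$ is at most $1/\lambda_-$. Let $\mathbf W$ be a Brownian motion independent of the noise. We write $\mathrm E$ for the average over $\mathbf W$ alone and $\langle\cdot\rangle$ for the average over everything.

For fixed noise, a control is a process $\mathbf a_s\in\mathbb R^3$ adapted to $\mathbf W$, such that $\int|\mathbf a|^2ds$ has all moments. It moves a path $\mathbf R=(X,Y,Z)$ according to
$$d\mathbf R_s=(-a_z,\,0,\,a_x)\,ds+\sqrt{2\nu}\,d\mathbf W_s,\qquad \mathbf R_0=\mathbf r .$$
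Note that $Y$ is a free Brownian motion. On a time interval $I=[t-\tau,t]$, in a mean field $\mathbf m$, the control earns
$$G_I(\mathbf m)=\int_0^\tau\big\{\mathbf a_s\cdot[\mathbf m+\mathbf b(\mathbf R_s,t-s)]-F^*(\mathbf a_s)\big\}\,ds .$$
Itô's formula and the definition of $F^*$ give the standard verification theorem [9]:
$$\psi(\mathbf r,T)=\max_{\mathbf a}\mathrm E\big[G_{[0,T]}(B_0\hat{\mathbf z})+g(\mathbf R_T)\big],\qquad \mathbf a_s^{\rm opt}=\nabla F\big(\mathbf B(\mathbf R_s,T-s)\big).\tag{7}$$
It applies to any classical solution of polynomial growth whose $\dagger$-gradient grows sublinearly. We also need the problems without terminal data,
$$\Psi_I(\mathbf m,\mathbf r)=\max_{\mathbf a}\mathrm E\,G_I(\mathbf m)\ge0,\qquad \mu(\mathbf m,\tau)=\langle\Psi_I(\mathbf m,\mathbf r)\rangle .$$
Here $I\subset[0,T]$, and $\mathbf m$ lies in the $\dagger$-plane with $|\mathbf m|\le B_0+1$. By rotation about $\hat{\mathbf y}$, $\mu$ depends on $\mathbf m$ only through $|\mathbf m|$. We abbreviate $\mu(B_0\hat{\mathbf z},\tau)$ to $\mu(\tau)$.

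It is convenient to ignore factors of $T^\epsilon$, as in Ref. [10]. We write $A\prec K$ if $\|A\|_n\le C_{n,\epsilon}T^\epsilon K$ for every moment $n$ and every $\epsilon>0$, uniformly in $T\ge2$ and in the parameters $I$, $\mathbf m$, $s$. We call $A$ *tame* if $A\prec T^C$ for some $C$. Two elementary rules will be used.

(a) If $\Lambda\prec1$ and $A\ge0$ is tame, then $\langle\Lambda A\rangle\le T^\epsilon\langle A\rangle+O(T^{-10})$. This follows by splitting on the event $\Lambda\le T^\epsilon$.

(b) Suppose that $A(\mathbf r)\prec K$ uniformly in $\mathbf r$, with $K\ge T^{-C}$, and that the Lipschitz constants of $A$ on unit cubes are uniformly tame. Then $A(\mathbf R)\prec K$ at any tame random point $\mathbf R$, however it depends on $A$.

For (b), a union bound with high moments on a polynomially fine grid controls the supremum on each cube. Summing over cubes gives $\sup_{\mathbf r}|A(\mathbf r)|(1+|\mathbf r|)^{-\kappa}\prec K$ for every $\kappa>0$, which suffices. The same argument allows a supremum over an additional bounded parameter.

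We first record some crude bounds. For small $\kappa>0$ let
$$M=1+\sup_{t\le T,\ \mathbf r}\frac{|\mathbf b|+|\nabla\mathbf b|+|\nabla_\dagger g|}{(1+|\mathbf r|)^{\kappa}}\prec1 ,$$
where $t\ge0$. Let $\mathcal E(s)=\mathrm E\int_0^s|\mathbf a|^2ds'$ for an optimal control of any of the above problems. This control does at least as well as $\mathbf a=0$, whose path has the same $Y$ and stays within $\int|\mathbf a|\,ds$ of $\mathbf R$. The Cauchy-Schwarz inequality therefore gives
$$\mathcal E(\tau)\le C\tau M^2\Big(T+|\mathbf r|+\sqrt{\tau\mathcal E(\tau)}\Big)^{2\kappa}.$$
Hence $\mathcal E(\tau)\le C\tau\,[M(T+|\mathbf r|)^\kappa]^{C_0}$, with an absolute exponent $C_0$.

Reusing the optimal control at a nearby $\mathbf r$ or $\mathbf m$ gives bounds of the same form for $\Psi_I$ and its gradients in $\mathbf r$ and $\mathbf m$. It also bounds $\nabla_\dagger\psi$, with $T$ in place of $\tau$. These bounds are unchanged if $\mathbf b$ is cut off outside a large ball. Removing the cutoff with interior parabolic estimates thus constructs the solution for $g=0$, and Eq. (7) shows that it is unique in its class.

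For small $\kappa$ the optimal feedback grows sublinearly in $\mathbf r$. So $\sup_s|\mathbf R_s|$ and $\sup_s|\mathbf a_s|$ are tame for optimal paths from the origin, and also for concatenations of optimal paths. Since $\kappa$ is arbitrary, at $\mathbf r=0$ we have
$$\mathcal E(\tau)\prec\tau,\qquad \Psi_I\prec\tau,\qquad |\nabla_{\mathbf m}\Psi_I|\prec\tau .\tag{8}$$

Both $\psi$ and $\Psi_I$ are maxima of affine functions of $\mathbf b$, and so are convex in $\mathbf b$. Their Malliavin derivative in a direction $\mathbf h$ is therefore the subgradient
$$\mathcal D\Psi[\mathbf h]=\mathrm E\int_0^\tau\mathbf a_s\cdot\mathbf h(\mathbf R_s,t-s)\,ds ,\tag{9}$$
taken along the optimal path. We use two standard Gaussian facts [11]. The first is the inequality $\|\Psi-\langle\Psi\rangle\|_n\le C_n\big\|\,|\mathcal D\Psi|\,\big\|_n$, where $|\mathcal D\Psi|^2$ is the variance of (9) when $\mathbf h$ is an independent copy of $\mathbf b$. The second is integration by parts: $\langle\Psi\xi\rangle=\langle\mathcal D\Psi[\langle\mathbf b\,\xi\rangle]\rangle$ for a centered $\xi$ that is linear in the noise.

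We now show that the free motion along the current limits the fluctuations:
$$\Psi_I(\mathbf m,\mathbf r)-\mu(\mathbf m,\tau)\prec T^{1/4}.\tag{10}$$
Let $\mathbf j_s(\mathbf k)=\mathrm E[\mathbf a_se^{i\mathbf k\cdot\mathbf R_s}]$. By Eq. (1) and $2|\mathbf j_s||\mathbf j_{s'}|\le|\mathbf j_s|^2+|\mathbf j_{s'}|^2$,
$$|\mathcal D\Psi_I|^2\le\int_0^\tau ds\int_kS_0\min\Big\{T,\frac{2}{\nu k_\dagger^2}\Big\}\,|\mathbf j_s(\mathbf k)|^2 .$$
The density of $Y_s$ is at most $Cs^{-1/2}$. Plancherel's theorem in $y$ and Jensen's inequality then give $\int dk_y|\mathbf j_s|^2\le Cs^{-1/2}\,\mathrm E|\mathbf a_s|^2$ for each $\mathbf k_\dagger$. For $s\le1$ we use $|\mathbf j_s|^2\le\mathrm E|\mathbf a_s|^2$ instead. The remaining integral over $\mathbf k_\dagger$ is logarithmic, so
$$|\mathcal D\Psi_I|^2\le C\log T\int_0^\tau(1+s)^{-1/2}\,d\mathcal E(s).\tag{11}$$

Suppose that (10) is known with some $K\ge1$ on the right. Compare the optimal control with the one that vanishes for the first $s$ units of time and is optimal afterwards. By rule (b), the expected gains after time $s$ differ by an amount $\prec K$. For the first part we use
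$$\mathbf a\cdot(\mathbf m+\mathbf b)-F^*(\mathbf a)\le-\frac{|\mathbf a|^2}{4\lambda_+}+\lambda_+|\mathbf m+\mathbf b|^2 .\tag{12}$$
This yields $\mathcal E(s)\prec s+K$. Integrating (11) by parts, we find that $K$ may be replaced by $(T^{1/2}+K)^{1/2}$. By (8) we can start from $K=T$. Two iterations give $T^{1/2}$ and then $T^{1/4}$, which proves (10).

We next find how $\mu$ depends on the mean field. A tilt $p$ changes $|\mathbf m|$ by at most $p^2/2B_0$. Rotation invariance and (8) therefore give
$$|\mu(B_0\hat{\mathbf z}+p\hat{\mathbf x},\tau)-\mu(\tau)|\prec p^2\tau,\qquad|p|\le1 .\tag{13}$$
A change of density, in contrast, always has an effect. For every $\epsilon>0$ and large $T$,
$$\mu(T)-\mu(0,T)\ge T^{1-\epsilon}.\tag{14}$$

We prove (14) by shearing the noise, a device used for polymers in Ref. [12]. Define $\mathbf b^q$ by Eq. (1) with $\nu\nabla^2$ replaced by $\nu\nabla^2+q\partial_x$. The noise is homogeneous and white in time, so the field $\mathbf b^q(\mathbf r+q(T-t)\hat{\mathbf x},t)$ has the law of $\mathbf b$.

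Let $(\mathbf a,\mathbf R)$ be optimal for $\Psi_{[0,T]}(0,0)$. In the sheared field use the control $\mathbf a+q\hat{\mathbf z}$, whose path is $\mathbf R_s-qs\hat{\mathbf x}$. For any $\mathbf m$ this gives
$$\mu(\mathbf m,T)\ge\Big\langle\int_0^T\big\{(\mathbf a_s+q\hat{\mathbf z})\cdot[\mathbf m+\mathbf b^q(\mathbf R_s,T-s)]-F^*(\mathbf a_s+q\hat{\mathbf z})\big\}ds\Big\rangle .$$
Take $0<q<1$ and average this inequality over the two choices $(B_0\hat{\mathbf z},q)$ and $(-B_0\hat{\mathbf z},-q)$. Both have $\mu(T)$ on the left. With $\mathbf b^{(1)}=\mathbf b^q-\mathbf b^{-q}$ and $\mathbf b^{(2)}=\mathbf b^q+\mathbf b^{-q}-2\mathbf b$ evaluated on the path, we obtain
$$\mu(T)-\mu(0,T)\ge qB_0T-\frac{q^2T}{2\lambda_-}-\frac12\Big\langle\int_0^T\big(q|\mathbf b^{(1)}|+|\mathbf a||\mathbf b^{(2)}|\big)ds\Big\rangle .$$
At a fixed point, and for $l=1,2$,
$$\langle|\mathbf b^{(l)}|^2\rangle\le C\int_kS_0k^2\int_0^\infty dt\,e^{-2\nu k^2t}\min\{1,qkt\}^{2l}\le C\int_kS_0\min\{1,q/k\}^{2l}.$$
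This is $O(q^2)$ for $l=1$ and $O(q^3)$ for $l=2$. Choose $q=T^{-\epsilon/2}$. By rule (b) and (8), all the negative terms are $\prec q^{3/2}T$. They are negligible against $qB_0T$, and (14) follows.

We can now describe the optimal path of Eq. (7), started at the origin. Let $G$ be its gain without the term $g$. We suppose that
$$\langle G\rangle\ge\mu(T)-C_\epsilon T^\epsilon\sigma\quad\text{for every }\epsilon>0,\tag{15}$$
with $\sigma=T^{1/4}$ or $\sigma=T^{1/2}$. For $g=0$ this is trivially true with $\sigma=T^{1/4}$. We claim that, for every $\epsilon>0$ and large $T$,
$$\Big\langle\int_0^Ta_z\,ds\Big\rangle\ge T^{1-\epsilon},\qquad\qquad \sup_{s\le T}\langle Z_s^2\rangle\prec T\sigma .\tag{16}$$
The same control earns $G-B_0\int a_z\,ds$ in zero mean field, and the mean of this is at most $\mu(0,T)$. The first claim thus follows from (14) and (15).

For the second claim, let $0\le\ell\le\ell_*=\lfloor\log_2T\rfloor$, and cut the path into $2^\ell$ blocks of duration $\tau=2^{-\ell}T$. Let $G_j$ be the gain in block $j$. Let $\mathrm E_j$ condition on all the noise and on $\mathbf W$ up to the start of that block. Define
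$$U_j=\int_{\text{block }j}a_x\,ds,\qquad V_j=\mathrm E_jU_j .$$
In the mean field $B_0\hat{\mathbf z}+p\hat{\mathbf x}$, the same control earns $G_j+pU_j$ in this block. Its conditional mean cannot exceed the corresponding $\Psi_I$ at the block's starting point. By (10), (13) and rule (b), there is a $\Lambda_j\prec1$ such that
$$\Delta_j\equiv\mu(\tau)+\Lambda_jT^{1/4}-\mathrm E_jG_j\ \ge\ pV_j-\Lambda_jp^2\tau\qquad\text{for all }|p|\le1 .$$
In particular $\Delta_j\ge0$. Enlarging $\Lambda_j$, we may assume that $\Lambda_j\ge2\lambda_+$ and, by (12), that $\Delta_j\ge V_j^2/(4\lambda_+\tau)-\Lambda_j\tau$. If $|V_j|\le2\Lambda_j\tau$, take $p=V_j/(2\Lambda_j\tau)$ in the first inequality. Otherwise use the second. In both cases
$$V_j^2\le4\Lambda_j\tau\Delta_j .$$

Concatenating the optimal controls of the separate blocks, and using (10) and rule (b), gives $\mu(T)\ge2^\ell[\mu(\tau)-C_\epsilon T^{1/4+\epsilon}]$. Together with (15), this shows that $\sum_j\langle\Delta_j\rangle\prec2^\ell T^{1/4}+\sigma$. Rule (a) now gives, at every level $\ell$,
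$$\sum_j\langle(V_j^\ell)^2\rangle\prec\tau\,(2^\ell T^{1/4}+\sigma)\le2T\sigma .\tag{17}$$

We sum the levels by a dyadic martingale decomposition, as in Ref. [13]. Put $d_j^\ell=V_{2j}^{\ell+1}+V_{2j+1}^{\ell+1}-V_j^\ell$ for $\ell<\ell_*$, and $d_j^{\ell_*}=U_j^{\ell_*}-V_j^{\ell_*}$. At each level these are martingale differences in $j$. They satisfy $\sum_j\langle(d_j^\ell)^2\rangle\prec T\sigma$, by (17) for $\ell<\ell_*$ and by (8) for $\ell=\ell_*$.

For any dyadic block, $U$ equals $V$ plus the sum of the $d$'s of all dyadic blocks contained in it. There are $O(\log T)$ levels, so $\langle U^2\rangle\prec T\sigma$. An interval $[0,s]$ is a union of $O(\log T)$ dyadic blocks and one piece of length less than $2$, which is controlled by (8). Adding the Brownian part of $Z_s$ completes the proof of (16).

Statement (III) is now established. Its variance bound is (10). Linearizing Eq. (6) shows that the response of $\psi(0,T)$ to the initial displacement is the law of $\mathbf R_T$, whose widths are given by (16) and by the law of $Y_T$.

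To pass to the structure factor, we introduce the unit vector $\mathbf e\propto(0,-k_z/k_y,1)$, which is transverse to $\mathbf k$. We also introduce the mean response
$$\Gamma(\mathbf k,T)=\Big\langle\int_0^T\mathbf e\cdot\mathbf a_s\;e^{i\mathbf k\cdot\mathbf R_s-\nu k^2(T-s)}\,ds\Big\rangle .$$
Equations (8) and (16) give $\|X_s\|_2\prec T$, $\|Y_s\|_2\prec T^{1/2}$ and $\|Z_s\|_2\prec(T\sigma)^{1/2}$. Hence, in the window (4),
$$\Big|\Gamma-\Big\langle\int_0^Ta_z\,ds\Big\rangle\Big|\le\int_0^T\|\mathbf a_s\|_2\Big(|\mathbf e-\hat{\mathbf z}|+\nu k^2T+\|\mathbf k\cdot\mathbf R_s\|_2\Big)ds\prec T^{1-\delta}.$$
Combining this with the first part of (16), we obtain throughout the window, for every $\epsilon>0$ and large $T$,
$$\operatorname{Re}\Gamma(\mathbf k,T)\ge T^{1-\epsilon}.\tag{18}$$

For the equilibrium start, apply Gaussian integration by parts with (1) and (9). The cross-spectral density of $\psi(T)$ with $\mathbf e\cdot\mathbf b(0)$ is $S_0\Gamma$. Since $B_x=b_x+\partial_z\psi$ and $e_x=0$, the cross-spectral density of $B_x(T)$ with $\mathbf e\cdot\mathbf b(0)$ is $ik_zS_0\Gamma$. The field $\mathbf e\cdot\mathbf b(0)$ itself has spectral density $S_0$. Positivity of the joint spectral matrix therefore gives
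$$S_{xx}(\mathbf k,T)\ge S_0\,k_z^2\,|\Gamma(\mathbf k,T)|^2 .$$
With (18), this proves (5). Taking $|k_z|$ of order $T^{-5/8-\delta}$ gives the bound on the peak, and (I) follows.

We turn to the steady state, and suppose that one exists with the bound forbidden in (II). We may take $0\le\gamma<1$. Construct $\mathbf b$ from its noise, and let $\boldsymbol\beta=\mathbf B-B_0\hat{\mathbf z}-\mathbf b$. Then
$$\partial_t\boldsymbol\beta=\nu\nabla^2\boldsymbol\beta+\nabla^\perp F(\mathbf B),$$
and the spectral density of $\boldsymbol\beta$ is also $O(|\mathbf k|^{-\gamma})$ on $|\mathbf k|\le1$. The component $\beta_y$ is a centered stationary solution of the heat equation with no spectral atom at zero, so it vanishes.

Since $\nabla\cdot\boldsymbol\beta=0$, we can write $\boldsymbol\beta(0)=\nabla^\perp g$, normalized by $g=0$ on the $y$-axis. Duhamel's formula with source $F(\mathbf B)$ gives a solution $\psi$ of Eq. (6) with $\nabla^\perp\psi=\boldsymbol\beta$. Thus Eq. (7) applies, and it remains to verify (15).

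By stationarity, the modes of $\boldsymbol\beta$ with $|\mathbf k|>1$ are $\nabla^\perp$ of the homogeneous field $\int_0^\infty e^{\nu s\nabla^2}F_>(-s)\,ds$, where $F_>$ is the corresponding part of $F(\mathbf B)$. This field has $L^2$ norm at most $\|F(\mathbf B)\|_2/\nu$. Adding the remaining modes, we find
$$\langle g(\mathbf r)^2\rangle\le C+C\int_{|\mathbf k|\le1}d^3k\,\frac{\min\{1,k_\dagger^2r_\dagger^2\}}{k_\dagger^2\,|k_y|^\gamma}\le C\log(2+|\mathbf r_\dagger|).$$

Fix $y$. Let $H_L$ be the maximum of $|g|$ on the disc $|\mathbf r_\dagger|\le L$, with $L\ge1$. Let $N_L\ge1$ bound $|\nabla_\dagger g|$ on the disc of radius $2L$. By the moment assumption we may choose it with $\|N_L\|_2\le C_\epsilon L^\epsilon$. We have $|g|\ge H_L/2$ within a distance $H_L/2N_L\le L/2$ of the maximum. Hence
$$H_L^4\le CN_L^2\int_{|\mathbf r_\dagger|\le2L}g^2\,d^2r_\dagger,\qquad\text{and so}\qquad\|H_L\|_2\le C_\epsilon L^{1/2+\epsilon}.$$
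Summing over dyadic $L$, the ratio $\sup_{\mathbf r_\dagger}|g|/(1+|\mathbf r_\dagger|)^{1/2+2\epsilon}$ is bounded in $L^2$, uniformly in $y$.

The coordinate $Y_T$ is independent of the noise, and $\|\mathbf R_T\|_2\prec T$. It follows that $\langle|g(\mathbf R_T)|\rangle\prec T^{1/2}$, both for the optimal path of Eq. (7) and for that of $\Psi_{[0,T]}$. Using the latter as a trial path in Eq. (7) proves (15) with $\sigma=T^{1/2}$. So (18) holds in the steady state with this $\sigma$.

We now correlate $B_x(T)$ with $\boldsymbol\zeta=\int_0^{T/2}\nabla\times\boldsymbol\eta\,dt$. This field is independent of $g$ and $\mathbf b(0)$, and has spectral density $\nu k^2TS_0P_{ij}$. The optimal path is driven by the stationary field $\nabla F(\mathbf B)$. The law of its first $\tau$ units of time, measured from its starting point, therefore depends on neither $T$ nor that point. Integration by parts gives the cross-spectral density of $B_x(T)$ with $\mathbf e\cdot\boldsymbol\zeta$ as
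$$2i\nu k^2k_zS_0\int_{T/2}^T\Gamma(\mathbf k,\tau)\,d\tau .$$
The window (4) for $T$ lies inside the window for each $\tau\le T$. Positivity of the spectral matrix and (18) thus yield
$$S_{xx}(\mathbf k)\ge\frac{4\nu k^2k_z^2S_0}{T}\Big|\int_{T/2}^T\Gamma(\mathbf k,\tau)\,d\tau\Big|^2\ge c\,k^2k_z^2\,T^{3-2\epsilon}.$$
Take $|k_y|$ of order $T^{-1/2-\delta}$ and $|k_z|$ of order $T^{-3/4-\delta}$. The right side is then at least $cT^{1/2-4\delta-2\epsilon}$. The assumed upper bound is $CT^{\gamma/2+\gamma\delta}$. For $\gamma<1$ and small $\delta,\epsilon$, these are incompatible as $T\to\infty$. This proves (II).

The singularity shows up in real space as giant fluctuations of the tilt. Let $f$ be smooth and compactly supported with $\int f\ne0$, and let $\Phi_L=\int f(\mathbf r/L)B_x\,d^3r$. In equilibrium its variance is of order $L^3$. At time $T=L^{8/5}$ after the drive is switched on, integrate (5) over the part of the window with $|\mathbf k|\le c/L$. This gives
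$$\operatorname{Var}\Phi_L\ge c\,L^6\cdot T^{-1-\delta}\cdot L^{-1}\cdot(T^{-\delta}/L)^3\cdot T^{2-\epsilon}.$$
Thus $\operatorname{Var}\Phi_L\ge L^{18/5-\epsilon}$ for every $\epsilon>0$ and large $L$. Since $\Phi_L$ involves only $\mathbf B$, the effect does not depend on a choice of gauge.

For the vector equation of Ref. [2], then, the critical current for the loss of equilibrium-like fluctuations is zero. Statement (III) limits how rough the resulting state can become. Starting from equilibrium, the growth exponent is at most $1/4$, and the dynamic exponent along the field is at least $8/5$. Along the current the dynamic exponent is exactly $2$, as found perturbatively for the scalar equation [4].

Several questions remain open. We do not claim that our exponents are sharp, since the linear theory gives $T$ and $k^{-2}$ in place of $T^{3/4}$ and $k^{-1}$. We have not constructed steady states, but only shown that any steady state is singular. Saturating resistivities and the cross term $\tilde\rho$ are covered only by the linear result (3), where the singularity is present unless $v=w$. Finally, our results do not decide whether the truncated scalar equation has a transition of its own, or whether Eq. (2) passes from one singular regime to another at a finite current.

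---

[1] D. R. Nelson, Phys. Rev. Lett. **60**, 1973 (1988); M. C. Marchetti and D. R. Nelson, Physica C **174**, 40 (1991).

[2] T. Hwa, Phys. Rev. Lett. **69**, 1552 (1992).

[3] M. Kardar, G. Parisi, and Y.-C. Zhang, Phys. Rev. Lett. **56**, 889 (1986).

[4] U. C. Täuber and E. Frey, Europhys. Lett. **59**, 655 (2002); arXiv:cond-mat/0108306.

[5] E. Vivo, M. Nicoli, and R. Cuerno, Phys. Rev. E **89**, 042407 (2014). For the related hydrodynamics of driven line smectics, see L. Balents, M. C. Marchetti, and L. Radzihovsky, Phys. Rev. B **57**, 7705 (1998).

[6] J. Magnen and J. Unterberger, J. Stat. Phys. **171**, 543 (2018); A. Dunlap, Y. Gu, L. Ryzhik, and O. Zeitouni, Probab. Theory Relat. Fields **176**, 1217 (2020).

[7] B. F. Farrell and P. J. Ioannou, Phys. Fluids A **5**, 2600 (1993); T. Biancalani, F. Jafarpour, and N. Goldenfeld, Phys. Rev. Lett. **118**, 018101 (2017); R. Hanai and P. B. Littlewood, Phys. Rev. Research **2**, 033018 (2020).

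[8] C. M. Newman and M. S. T. Piza, Ann. Probab. **23**, 977 (1995); M. V. Wüthrich, Ann. Probab. **26**, 1000 (1998).

[9] W. H. Fleming and H. M. Soner, *Controlled Markov Processes and Viscosity Solutions*, 2nd ed. (Springer, 2006).

[10] L. Erdős, A. Knowles, and H.-T. Yau, Ann. Henri Poincaré **14**, 1837 (2013).

[11] G. Pisier, in *Probability and Analysis*, Lecture Notes in Mathematics **1206** (Springer, 1986); D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed. (Springer, 2006).

[12] Y. Bakhtin and D. Dow, *Differentiability of the shape function for directed polymers in continuous space* (2023).

[13] M. Maxwell and M. Woodroofe, Ann. Probab. **28**, 713 (2000); M. Peligrad and S. Utev, Ann. Probab. **33**, 798 (2005).
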